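\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\lien}{{\mathfrak n}}
\newcommand{\lieq}{{\mathfrak q}}
\newcommand{\lieu}{{\mathfrak u}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\hx}{{\hat x}}
\newcommand{\hy}{{\hat y}}
\newcommand{\hz}{{\hat z}}
\newcommand{\ho}{{\hat o}}
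\newcommand{\pp}{{\mathsf p}}
\newcommand{\nn}{{\mathsf n}}
\newenvironment{preuve}{\medskip\noindent{\bf Proof: }}{$\diamondsuit$\medskip}

\begin{document}
\title[Normal forms for degenerating immersions]{Normal forms for degenerating pseudo-Riemannian conformal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every signature, the local form of the conformal structures which are the source of a degenerating sequence of conformal immersions. For real-analytic targets they are exactly the open pieces of quasi-homogeneous metrics. For smooth targets we obtain a triangular normal form. It is also sufficient if the target metric may vary in a convergent sequence, or if the limit has rank at most one. In Lorentzian signature the answer is the class of plane waves.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ and $(N,h)$ be smooth connected pseudo-Riemannian manifolds of signature $(p,q)$, with $1\le p\le q$ and $n=p+q\ge3$. Our subject is the boundary of the set $\Conf(M,N)$ of conformal immersions inside ${\mathcal C}^0(M,N)$, for the topology of uniform convergence on compact sets. We want to know which conformal structures on $M$ allow $\Conf(M,N)$ not to be closed.

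In Riemannian signature, J.~Ferrand \cite{Fe} showed that conformal embeddings can only degenerate to a constant, and that $M$ is then conformal to an open subset of $\R^n$. In arbitrary signature, C.~Frances \cite[Theorems 1.2 and 1.3]{F} proved that a degenerate limit is smooth, of constant rank $r$, and is locally a submersion onto a totally isotropic submanifold. He showed that $M$ is locally conformally Ricci-flat if $r=0$ or $p=1$, and conformally flat if both hold. The problem of characterizing the geometries that occur is raised in \cite[Section 6]{F}.

The finer results known to us are Lorentzian and assume some symmetry. Plane waves are characterized by their dilations \cite{Al,HS}. They are also the only curved examples in the essential (locally) homogeneous case \cite{AG,LMZ}. In \cite{DFMPZ}, a gravitational pp-wave is found in the conformal class near a balanced zero of a conformal vector field. Here we assume no symmetry and treat all signatures.

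A {\it system of weights} consists of elements $w_1\ge\dots\ge w_n\ge0$ and $c>0$ of a totally ordered abelian group, such that $w_i+w_{n+1-i}=c$ for all $i$ and $2w_i=c$ for $p<i\le q$. Its {\it rank} $r\le p$ is the number of zero weights. We write $\R^n=F\oplus Z$ and $\xi=(v,u)$, where $u$ denotes the last $r$ coordinates, and we call $\delta_0$ the projection onto $Z$. For integer weights we put $\delta_t=\diag(t^{w_1},\dots,t^{w_n})$. For a multi-index $\alpha$, let $w(\alpha)=\sum\alpha_iw_i$.

\begin{definition}
A metric $g$ of signature $(p,q)$ on a cube centered at $0\in\R^n$ is {\em triangular} if
$$\partial^\alpha g_{ij}\equiv0\quad\text{whenever}\quad w(\alpha)+w_i+w_j>c.$$
A {\em quasi-homogeneous model} is a metric of signature $(p,q)$ on $F\times B$, with $B$ a ball of $Z$, such that $\delta_t^*g=t^cg$ for all $t>0$, for some integer weights. In both cases, the rank is that of the weights.
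\end{definition}

In a model, $g_{ij}$ is a weighted homogeneous polynomial in $v$ of degree $c-w_i-w_j$, whose coefficients are functions of $u$. Examples are flat space, the Riemann extensions of \cite{PW}, the polynomial metrics of \cite{F2}, and the plane waves
\begin{equation}\label{eq.wave}
2\,du\,dv+|dy|^2+\langle S(u)y,y\rangle\,du^2,\qquad y\in\R^{n-2}.
\end{equation}
For integer weights, a triangular metric is a model plus terms of lower degree. More general weights account for directions which collapse at incomparable speeds.

By a {\it degenerating sequence} we mean conformal immersions $f_k:(M,g)\to(N,h_k)$, where $h_k\to h$ smoothly on compact sets, which converge in ${\mathcal C}^0(M,N)$ to a map $f$ that is not a conformal immersion into $(N,h)$. The target is {\it fixed} if $h_k=h$ for all $k$.

\begin{theorem}\label{thm.normal}
Let $f$ be the limit of a degenerating sequence. Then $f$ is smooth and has constant rank $r\le p$. For each $x\in M$ there are charts centered at $x$ and $f(x)$ in which $f=\delta_0$ and $[g]$ contains a triangular metric of rank $r$.

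Conversely, every triangular metric is, near $0$, the source of a degenerating sequence with limit $\delta_0$.
\end{theorem}

This gives the exact range of the Ricci-flatness conclusion of \cite{F}, and settles the Lorentzian case.

\begin{theorem}\label{thm.ricci}
\begin{enumerate}
\item If a degenerating sequence has a limit of rank $r\le1$, then $M$ is locally conformally Ricci-flat.
\item For each $2\le r\le p$ there is a polynomial quasi-homogeneous model of rank $r$, no open subset of which is conformally Einstein.
\item If $p=1$ and $\Conf(M,N)$ is not closed, then $M$ is locally conformal to a plane wave (\ref{eq.wave}). All plane waves occur.
\end{enumerate}
\end{theorem}

To discuss fixed targets, we define the {\it principal part} $g^0$ of a triangular metric by
$$g^0_{ij}(v,u)=\sum_{w(\alpha)+w_i+w_j=c}\partial^\alpha g_{ij}(0,u)\,\frac{v^\alpha}{\alpha!},$$
where $\alpha$ involves only the variables $v$. These multi-indices are pairwise incomparable, so the sum is finite by Dickson's lemma. We shall see that $g^0$ is a metric. We call $g$ {\it mobile} if $g^0$ has a conformal vector field $X$ near $0$ with $X(0)\notin Z$.

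\begin{theorem}\label{thm.fixed}
\begin{enumerate}
\item A mobile triangular metric is, near $0$, the source of a degenerating sequence with fixed target and limit $\delta_0$. Every triangular metric of rank $r\le1$ is mobile.
\item Suppose that a degenerating sequence with fixed target has a limit of rank $p$. Then each point of a dense open subset of $M$ has a neighborhood conformal to an open subset of a quasi-homogeneous model of rank $p$, or is the origin of a chart in which $[g]$ contains a mobile triangular metric of rank $p$.
\end{enumerate}
\end{theorem}

Our main result is that with a fixed analytic target, degeneration always forces the existence of a dilation.

\begin{theorem}\label{thm.analytic}
Suppose that $(N,h)$ is real-analytic and that $\Conf(M,N)$ is not closed in ${\mathcal C}^0(M,N)$. Then every point of $M$ has a neighborhood conformal to an open subset of an analytic quasi-homogeneous model.
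\end{theorem}

The converse is clear, since the maps $\delta_t$ degenerate on any open subset of a model as $t\to0$. The local problem is thus solved for analytic targets, in all signatures and all ranks. The theorem is false for smooth $N$, even if $M$ is analytic (Section \ref{sec.example}). For constant limits it has a global form, which extends Ferrand's theorem.

\begin{theorem}\label{thm.global}
There is a real-analytic $(N,h)$ such that the closure of $\Conf(M,N)$ contains a constant map if and only if $M$ has a conformal immersion into a quasi-homogeneous model of rank $0$. If the constant is a limit of injective immersions, then $M$ is conformal to an open subset of such a model.
\end{theorem}

For fixed targets that are only smooth, our answer is complete when $r\le1$, and complete on a dense open set when $r=p$. This covers all ranks if $p\le2$. When $2\le r<p$ we have a necessary condition and sufficient ones, but no equivalence.

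\section{Algebraic and geometric prerequisites}

\subsection{Two parabolic subgroups}\label{sec.algebra}
We give $\R^n=\R^{p,q}$ the quadratic form $2\xi_1\xi_n+\dots+2\xi_p\xi_{q+1}+\sum_{p<i\le q}\xi_i^2$. Let $V=\R e_0\oplus\R^{p,q}\oplus\R e_\infty$, where $e_0,e_\infty$ are null, orthogonal to $\R^{p,q}$, and $\langle e_0,e_\infty\rangle=1$. Its projectivized null cone is $\Ein^{p,q}$. Let $G={\rm O}(V)$ and let $P$ be the stabilizer of the ray $\R_+e_0$.

We identify $\lieg$ with $\Lambda^2V$ by $(a\wedge b)x=\langle b,x\rangle a-\langle a,x\rangle b$, and $\R^n$ with $\lien^-=\R^n\wedge e_\infty$. Then $P=G_0\ltimes N^+$, where $N^+=\exp(e_0\wedge\R^n)$ and $G_0$ is the stabilizer of $\R_+e_\infty$ in $P$. The adjoint action on $\lien^-$ identifies $G_0$ with ${\rm CO}(p,q)$. For $l\in G_0$ we define $\nu(l)>0$ by $\langle l\xi,l\xi\rangle=\nu(l)\langle\xi,\xi\rangle$.

Let $A\subset G_0$ be the group of positive diagonal elements $D=\diag(\mu_i)$. For these, $\nu=\mu_1\mu_n$. The elements
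$$e_i\wedge e_\infty,\qquad e_i\wedge e_j,\qquad e_0\wedge e_\infty,\qquad e_0\wedge e_i$$
form a basis $({\mathsf e}_a)$ of $\lieg$, on which $\Ad D$ has the eigenvalues $\chi_a(D)=\mu_i$, $\mu_i\mu_j/\nu$, $1$, $\mu_i/\nu$. Given a system of weights, we assign to them the weights $w({\mathsf e}_a)=w_i$, $w_i+w_j-c$, $0$, $w_i-c$.

Suppose now that the weights are integers. Let $\lieq$ and $\lieu$ be spanned by the ${\mathsf e}_a$ of weight $\ge0$ and $>0$ respectively. Then $\lieq$ is the Lie algebra of the group $Q$ of those $\gamma\in G$ for which $\delta_t\gamma\delta_t^{-1}$ converges as $t\to0$. This group is the stabilizer of the {\it standard flag} of $V$, whose members are the sums of the eigenspaces of $\delta_t$ with exponent at least a given number. The smallest nonzero member is the totally isotropic space
$$I=\R e_\infty\oplus F^\perp,\qquad\text{where } F^\perp={\rm Span}(e_1,\dots,e_r).$$
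We shall use the following facts.
\begin{itemize}
\item Both $F\subset\lien^-$ and $I\wedge I^\perp$ are contained in $\lieu$.
\item The group $N_0^+=\exp(e_0\wedge F^\perp)$ commutes with $\delta_t$ and is transitive on $e_\infty+F^\perp$. Hence an element of $P$ preserving $I$ can be written $\nn l$, with $\nn\in N_0^+$, $l\in G_0$ and $lF=F$.
\item The $P$-orbit of the standard flag in $G/Q$ is the open set of flags whose smallest member is not orthogonal to $e_0$. Indeed $N^+$ brings this member through $e_\infty$, and Witt's theorem then applies in $\R^{p,q}$.
\end{itemize}

\subsection{The Cartan bundle and normal charts}
A conformal structure has a normal Cartan connection $\omega$ on a principal $P$-bundle $\pi:\hat M\to M$ (see \cite{CS}). We call the points of $\hat M$ {\it frames}. Conformal immersions and conformal vector fields lift to $\hat M$ and preserve $\omega$. We write $\kappa$ for the curvature function and $W_\hx$ for the Weyl tensor, read in the frame $\hx$ as a $4$-linear form on $\R^n$. If $\pp\in P$ has linear part $l\in G_0$, then
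\begin{equation}\label{eq.weyl}
W_{\hx\pp}=\nu(l)^{-1}l^*W_\hx.
\end{equation}

Let $\exp(\hx,\zeta)$ be the time-one flow of the vector field $\omega^{-1}(\zeta)$. It satisfies $\exp(\hx\pp,\zeta)=\exp(\hx,(\Ad\pp)\zeta)\pp$. A curve $\hx(s)$ {\it develops} to a curve $\gamma(s)$ of $G$ if $\omega(\hx')=\gamma^{-1}\gamma'$. In that case $\hx(s)\pp(s)$ develops to $\gamma(s)\pp(s)$, for any curve $\pp(s)$ in $P$.

For $\xi\in\R^n$ put $\sigma_\hx(\xi)=\exp(\hx,\xi)$ and
$$\Phi_\hx=\pi\circ\sigma_\hx,\qquad\theta_\hx=\sigma_\hx^*\omega,\qquad g_\hx=\langle\theta^-_\hx,\theta^-_\hx\rangle,$$
where $\theta^-$ is the $\lien^-$-component. Near $0$, $\Phi_\hx$ is a chart and $g_\hx$ represents $\Phi_\hx^*[g]$. A conformal immersion satisfies $f\circ\Phi_\hx=\Phi_{f(\hx)}$. There is a conformal germ sending $\hx$ to $\hy$ if and only if $\theta_\hx=\theta_\hy$ near $0$. For $l\in G_0$,
\begin{equation}\label{eq.rescale}
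\Phi_{\hx l}=\Phi_\hx\circ l,\qquad\theta_{\hx l}=(\Ad l^{-1})\,l^*\theta_\hx,\qquad g_{\hx l}=\nu(l)^{-1}l^*g_\hx.
\end{equation}

The form $\omega$ is given by a formula involving an orthonormal coframe, the Levi-Civita connection and the Schouten tensor. So if $h_k\to h$ smoothly, the Cartan bundles can be identified locally in such a way that the connections converge smoothly. If then $\hz_k\to\hz$, the objects $\Phi_{\hz_k}$, $\theta_{\hz_k}$, $g_{\hz_k}$ computed for $h_k$ converge smoothly on a fixed neighborhood of $0$.

\section{Description of the limits: proof of Theorem \ref{thm.normal}}

\subsection{Holonomy sequences}
The first lemma is due to Frances \cite[Lemma 4.3]{F} for a fixed target. We check that his argument allows the target to move.

\begin{lemma}\label{lem.holonomy}
Let $(f_k)$ be a degenerating sequence and $x\in M$. After extraction, there are frames $\hx_k\to\hx$ over $x$, frames $\hz_k\to\hz$, and a bounded sequence $D_k=\diag(\mu_1(k)\le\dots\le\mu_n(k))$ of matrices in $A$, such that $f_k(\hx_k)=\hz_kD_k$.
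\end{lemma}

\begin{preuve}
Use $P=G_0N^+$ and the Cartan decomposition of $G_0$, and absorb the compact factors into the frames. This gives $f_k(\hx_k)=\hz_kD_k\exp(e_0\wedge b_k)$ with convergent frames. For null $\xi$ we have $\exp(e_0\wedge b)e^{s\xi}e_0=(1+s\langle b,\xi\rangle)e_0+s\xi$. By development,
$$f_k(\Phi_{\hx_k}(s\xi))=\Phi_{\hz_k}\Big(\frac{s}{1+s\langle b_k,\xi\rangle}D_k\xi\Big)$$
for $s\ge0$, as long as both arguments stay in a small closed ball independent of $k$.

If $(b_k)$ is unbounded, then $\langle b_k,\xi\rangle\to-\infty$ along a subsequence, for some null $\xi$. The argument on the right then first reaches the boundary of the ball at a time $s_k\to0$. This is impossible, because the left side tends to $f(x)$. So $(b_k)$ is bounded, and we absorb $\exp(e_0\wedge b_k)$ into $\hx_k$. The same argument with $b_k=0$ shows that $(D_k)$ is bounded.
\end{preuve}

\subsection{Adapted frames}\label{sec.adapted}
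Write $\theta_\hx=\sum\theta^a_j\,d\xi_j\otimes{\mathsf e}_a$. We say that $\hx$ is {\it $w$-adapted} if, near $0$,
\begin{equation}\label{eq.adapted}
\partial^\alpha\theta^a_j\equiv0\quad\text{whenever}\quad w(\alpha)+w_j>w({\mathsf e}_a).
\end{equation}
A bounded sequence of matrices $D_k\in A$ has {\it type $w$} if $\prod\mu_i(k)^{m_i}\to0$ for each $m\in\Z^n$ with $\sum m_iw_i>0$. The next lemma is a rescaling argument in the spirit of the Penrose limit \cite{Pe2}. A similar one is used for boosts in \cite{HHY}.

\begin{lemma}\label{lem.rescale}
Suppose that $\hx_k\to\hx$ and $\hz_k\to\hz$ are frames of convergent geometries, that $(D_k)$ has type $w$, and that $\theta_{\hx_k}=\theta_{\hz_kD_k}$ on a fixed neighborhood of $0$. Then $\hx$ is $w$-adapted and $g_\hx$ is triangular.
\end{lemma}

\begin{preuve}
Differentiating (\ref{eq.rescale}) gives
\begin{equation}\label{eq.derivative}
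\begin{aligned}
\partial^\alpha(\theta_{\hx_k})^a_j&=\mu^\alpha\mu_j\,\chi_a(D_k)^{-1}\,\big(\partial^\alpha(\theta_{\hz_k})^a_j\big)\circ D_k,\\
\partial^\alpha(g_{\hx_k})_{ij}&=\mu^\alpha\mu_i\mu_j\,\nu(D_k)^{-1}\,\big(\partial^\alpha(g_{\hz_k})_{ij}\big)\circ D_k.
\end{aligned}
\end{equation}
The derivatives on the right are bounded on a fixed neighborhood of $0$. For the indices in question, the scalar factors tend to $0$.
\end{preuve}

Take $(D_k)$ from Lemma \ref{lem.holonomy}. By a diagonal extraction, every product $\mu(k)^m$, $m\in\Z^n$, converges in $[0,\infty]$. Let $\Gamma$ be the quotient of $\Z^n$ by the subgroup where the limit is finite and nonzero. We order $\Gamma$ by declaring $m>0$ when the limit is $0$, and we let $w_i$ be the class of the $i$-th basis vector.

The matrices $D_k$ converge, and $f\circ\Phi_\hx=\Phi_\hz\circ\lim D_k$. Thus $f$ is smooth and its rank $r$ is locally constant, hence constant. If $r=n$, then $f$ is a conformal immersion, which is excluded. So $c=w_1+w_n>0$, the $w_i$ form a system of weights of rank $r$, and $(D_k)$ has type $w$. Absorbing a convergent sequence of $A$ into $\hz_k$, we may assume that
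\begin{equation}\label{eq.normalized}
D_k|_Z={\rm id},\qquad D_k\to\delta_0.
\end{equation}
Lemma \ref{lem.rescale} now gives the first half of Theorem \ref{thm.normal}.

\subsection{The converse}\label{sec.converse}
Let $g$ be triangular on a neighborhood of $C=[-2a,2a]^n$, and let $U=(-a,a)^n$. We may assume that the weights generate the ordered group $\Gamma$. Finitely many positive elements of $\Gamma$ satisfy no nontrivial relation with coefficients in $\N$, so some homomorphism $\Gamma\to\R$ is positive on all of them. Hence there are homomorphisms $\ell_k$ tending to $+\infty$ on each positive element. The matrices $D_k=\diag(e^{-\ell_k(w_i)})$ have type $w$ and satisfy (\ref{eq.normalized}). Put $\nu_k=\nu(D_k)$.

We have $D_k^*g^0=\nu_kg^0$. If $w(\alpha)+w_i+w_j=c$, then $\partial^\alpha g_{ij}$ depends only on $u$. Therefore $\partial^\alpha(g-g^0)_{ij}=0$ whenever $w(\alpha)+w_i+w_j\ge c$. It follows, as in (\ref{eq.derivative}), that the tensors
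$$\eta_k=\nu_k(D_k)_*g-g^0=\nu_k(D_k)_*(g-g^0)$$
and each of their derivatives tend to $0$ uniformly on $D_k(C)$. Along $Z$ the determinant of $\nu_k(D_k)_*g$ does not depend on $k$. So $g^0$ has signature $(p,q)$ along $Z$, and everywhere by homogeneity.

We now extend $\eta_k$. Let $\|\cdot\|_m$ be the supremum of the derivatives of order at most $m$ in each variable. Let $\chi$ be a cutoff function equal to $1$ on $[-a,a]$ and supported in $(-2a,2a)$. For $i\le n-r$, let $T_i$ take the Taylor polynomial of degree $m-1$ at $\xi_i=0$, in that variable only. The operator
$$\eta\longmapsto T_i\eta+\chi(\xi_i/\mu_i)\,(\eta-T_i\eta)$$
does not change $\eta$ for $|\xi_i|\le a\mu_i$, and its result is defined for $|\xi_i|\le2a$. By Taylor's formula, its norm for $\|\cdot\|_m$ is bounded independently of $\mu_i\le1$. Apply these operators successively, with $m=m(k)$ tending slowly enough to infinity. We obtain smooth tensors $\tilde\eta_k$ on $C$ such that
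\begin{equation}\label{eq.extension}
\tilde\eta_k\to0\ \text{ in }C^\infty(C),\qquad D_k^*(g^0+\tilde\eta_k)=\nu_kg\ \text{ on }U.
\end{equation}
The maps $D_k:(U,g)\to(U,g^0+\tilde\eta_k)$ form the required sequence. Theorem \ref{thm.normal} is proved.

\section{Geometric consequences: proof of Theorem \ref{thm.ricci}}

\subsection{Limits of rank at most one}
By (\ref{eq.rescale}), $D_k$ is a homothety from $g_{\hx_k}$ to $g_{\hz_k}$. It therefore preserves the Ricci tensor and the Levi-Civita connection. In the limit,
$$\Ric(g_\hx)=\delta_0^*\Ric(g_\hz).$$
This vanishes if $r=0$. If $r=1$, it has the form $a(u)du^2$. Since $u\circ D_k=u$ and $\nu(D_k)\to0$, we also get $\nabla du=b(u)du^2$ and $|du|^2=0$ for $g_\hx$. For a positive function $\sigma(u)$, the conformal change formula becomes
$$\Ric(\sigma^{-2}g_\hx)=\big(a+(n-2)(\sigma''+b\sigma')/\sigma\big)\,du^2.$$
Solving a linear differential equation makes this zero, which proves (1).

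\subsection{Limits of higher rank}
Let $2\le r\le p$. Let $\eta$ be flat of signature $(p-1,q-1)$, with linear coordinates $y^i$, one of which, denoted $y$, satisfies $|dy|^2=0$. Consider
$$g=2\,du\,dv+vy^2du^2+\eta.$$
Give weight $0$ to $u$, $y$ and $r-2$ further null coordinates, weight $2$ to the dual coordinates, and weight $1$ to the others. Then $g$ is a model of rank $r$.

Leaving aside the lower indices $uu$, the only nonzero Christoffel symbols and Ricci components are $\Gamma^v_{uv}=y^2/2$, $\Gamma^v_{uy}=vy$ and $\Ric_{uy}=y$. If $\sigma^{-2}g$ is Einstein on an open cube, then $\nabla d\sigma+\frac{\sigma}{n-2}\Ric=\lambda g$ for some function $\lambda$. The $vv$ and $vi$ components show that $\sigma_v$ depends only on $u$. The $uy$ component is
\begin{equation}\label{eq.einstein}
\sigma_{uy}-vy\,\sigma_v+\frac{y\,\sigma}{n-2}=0.
\end{equation}
Differentiating in $v$ gives $\sigma_v=0$, because $n\ge4$. The $uv$ component then gives $\lambda=0$, so $\sigma_{yy}=0$. Differentiating (\ref{eq.einstein}) twice in $y$ gives $\sigma_y=0$, and (\ref{eq.einstein}) reduces to $\sigma=0$. This proves (2).

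\subsection{The Lorentzian case}
If $r=0$, then $M$ is conformally flat by \cite[Theorem 1.3]{F}. If $r=1$, the weights are proportional to $(2,1,\dots,1,0)$. In coordinates $(v,y,u)$, a triangular metric is
$$2m(u)\,du\,dv+\gamma_{ij}(u)\,dy^idy^j+2\beta_i\,dy^idu+(b(u)v+H)\,du^2,$$
where $\beta_i$ and $H$ are polynomials in $y$ of degree at most $1$ and $2$, with coefficients depending on $u$.

The reduction to (\ref{eq.wave}) is classical. Replacing $v$ by $a(u)v$, with $2ma'+ba=0$, removes $b$. A change of $u$ makes $m=1$. A $u$-dependent linear change of $y$ makes $\gamma_{ij}=\delta_{ij}$. A further rotation, found by solving a linear differential equation, makes $(\partial_j\beta_i)$ symmetric. Then $\beta_idy^i$ is exact in $y$, and is absorbed into $dv$. We are left with $H=\langle Sy,y\rangle+\langle s_1,y\rangle+s_0$. Replace $y$ by $y+y_0(u)$ and $v$ by $v-\langle y_0',y\rangle+v_0(u)$, where $2y_0''=2Sy_0+s_1$. For a suitable $v_0$ this gives (\ref{eq.wave}). Since plane waves are models, (3) follows.

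\section{The polynomial completion of an adapted frame}\label{sec.completion}

Let $\hy$ be adapted to integer weights. By (\ref{eq.adapted}), $\theta=\theta_\hy$ takes its values in $\lieq$ and is polynomial in $v$. It thus extends to $E=F\times B$, where $B$ is a small ball centered at $0\in Z$. The matrix of $\theta^-$ is block triangular, and its diagonal blocks depend only on $u$. So it is invertible on $E$, with an inverse polynomial in $v$.

Consequently $\omega=(\Ad\pp^{-1})\theta+\pp^{-1}d\pp$ is a Cartan connection on $\hat E=E\times P$. Normality and the identity $\theta_\xi(\xi)=\xi$ are polynomial conditions in $v$, so they hold on all of $E$. In particular the frame $\ho=(0,1)$ satisfies $\exp(\ho,\xi)=(\xi,1)$. We call $E$ the {\it completion} of $\hy$, and the sets $F\times\{u\}$ its {\it fibers}.

By (\ref{eq.adapted}) again, the forms $\theta_t=(\Ad\delta_t)(\delta_t^{-1})^*\theta$ are polynomial in $t$. They define normal Cartan connections $\omega_t$ and metrics $g_t$ on $E$ for $t\in[0,1]$, and $g_0$ is the principal part of $g_\hy$. For $t>0$, the map
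$$\Delta_t(\xi,\pp)=(\delta_t\xi,\delta_t\pp)$$
is an isomorphism from $(\hat E,\omega)$ to $(\hat E,\omega_t)$.

\begin{lemma}\label{lem.completion}
\begin{enumerate}
\item Every frame $(\xi,\pp)$ with $\pp\in P\cap Q$ is $w$-adapted.
\item For $\xi=(v,u)\in E$ and $\zeta\in\lieu$, the frame $\exp((\xi,1),\zeta)$ is defined. Its projection $m(\xi,\zeta)$ lies in the fiber of $\xi$, and $m_i$ is a polynomial in $(v,\zeta)$ of weighted degree at most $w_i$. The value of $\kappa$ at this frame is polynomial in $\zeta$.
\end{enumerate}
\end{lemma}

\begin{preuve}
We have $\Delta_t(\xi,\pp)=(\delta_t\xi,\delta_t\pp\delta_t^{-1})\delta_t$, and the frame in parentheses converges as $t\to0$. So (1) follows from Lemma \ref{lem.rescale}. For (2), with an index $t$ referring to $\omega_t$,
$$\Delta_t\exp((\xi,1),\zeta)=\exp_t\big((\delta_t\xi,1),(\Ad\delta_t)\zeta\big)\,\delta_t.$$
The right side is defined for small $t$, because $(\Ad\delta_t)\zeta\to0$. Hence so is the left side, and $m(\xi,\zeta)=\delta_t^{-1}m_t(\delta_t\xi,(\Ad\delta_t)\zeta)$. A derivative of weight $d$ of the $i$-th component is therefore $O(t^{d-w_i})$ as $t\to0$, so it vanishes if $d>w_i$. The same argument applies to $\kappa$, whose components are multiplied by fixed powers of $t$ under the action of $\delta_t$.
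\end{preuve}

\section{Fixed smooth targets: proof of Theorem \ref{thm.fixed}}

\subsection{Gluing along a conformal flow}
Let $g$ be mobile and let $\phi^s$ be the local flow of $X$. Near $0$, choose a function $\tau$ vanishing on $Z$ with $X\tau=1$, and a function $\lambda>0$ such that $\phi^s$ preserves $\lambda g^0$. Choose functions $\beta_j$ on $\R$ with disjoint supports, $\beta_j$ being equal to $1$ near $2^{-j}$. With the tensors of (\ref{eq.extension}), set
$$h=\lambda g^0+\sum_{j\ge j_0}\beta_j(\tau)\,(\phi^{2^{-j}})_*(\lambda\tilde\eta_{k_j})$$
on a small neighborhood of $0$, with $j_0$ large.

If $k_j$ grows fast enough, the series converges smoothly and $h$ is a metric. Moreover, on a small fixed cube, the map $f_j=\phi^{2^{-j}}\circ D_{k_j}$ then takes its values where $\beta_j(\tau)=1$. There $h=(\phi^{2^{-j}})_*\big(\lambda(g^0+\tilde\eta_{k_j})\big)$, so $f_j$ is conformal. Clearly $f_j\to\delta_0$.

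If $r=0$, then $w_1+w_i+w_j\ge c+w_n>c$ for all $i,j$, so $\partial_1$ is a Killing field of $g^0$. If $r=1$, the terms of $g^0$ involving $\xi_1$ or $d\xi_1$ are $2m(u)\,du\,d\xi_1+b(u)\xi_1du^2$, with $m\ne0$. Then $a(u)\partial_1$ is a Killing field whenever $2ma'+ba=0$. This proves (1).

\subsection{Limits of maximal rank}
Fix $x\in M$ and keep the notation of Section \ref{sec.adapted}. Since $r=p$, (\ref{eq.normalized}) means that $D_k=\delta_{t_k}$ with $t_k\to0$, for weights in $\{2,1,0\}$ and $c=2$. Let $E$ be the completion of $\hx$. We compare the frames $\hz_k$ and $\hz$ at a scale $s=s(k)\to0$.

Expand $\theta_{\hz_k}$ in $v$ to order $2$, and consider a term of degree $d=w(\alpha)+w_j-w({\mathsf e}_a)$. By (\ref{eq.derivative}), it is $t_k^{-d}$ times the corresponding term of $\theta_{\hx_k}$. Passing from $\hz_k$ to $\hz_k\delta_s$ multiplies it by $s^d$, and makes the remainder $O(s)$. Hence, smoothly on compact subsets of $E$,
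\begin{equation}\label{eq.scales}
\theta_{\hz\delta_s}\to\theta_0,\qquad\text{and}\qquad\theta_{\hz_k\delta_s}\to\theta_0\ \text{ if }t_k/s\to0.
\end{equation}

Write $\hz_k=\exp(\exp(\hz,a_k),(\Ad\delta_{s_k})b_k)$. Here $a_k\to0$ has only components of weight $\le0$, the vector $b_k\in\lieu$ has norm $1$, and $0\le s_k\to0$. We may assume that $b_k\to b$. Then
$$\hz_k\delta_s=\exp\big(\exp(\hz\delta_s,(\Ad\delta_s^{-1})a_k),(\Ad\delta_{s_k/s})b_k\big),$$
and $(\Ad\delta_s^{-1})a_k\to0$. Suppose that $s_k/s\to\varepsilon\in[0,\infty)$. By the first limit in (\ref{eq.scales}), $\theta_{\hz_k\delta_s}$ converges near $0$ to the form attached to the frame $\ho_\varepsilon=\exp_0(\ho,(\Ad\delta_\varepsilon)b)$ of $(\hat E,\omega_0)$. This frame exists by Lemma \ref{lem.completion}, applied to $\theta_0$. After extraction there are two cases.

If $s_k/t_k$ converges, take $s=t_k$. Since $\theta_{\hz_k\delta_{t_k}}\to\theta_\hx$, a neighborhood of $x$ is conformal to an open subset of the model $(E,g_0)$.

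If $s_k/t_k\to\infty$, take $s=s_k/\varepsilon$ with $0<\varepsilon\le1$. By the second limit in (\ref{eq.scales}), the maps $\Phi_{\ho_\varepsilon}$ are conformal transformations of $g_0$ on a fixed neighborhood of $0$. They send $\ho$ to $\ho_\varepsilon=\exp_0(\ho,\varepsilon b^{(1)}+\varepsilon^2b^{(2)})$, where $b^{(j)}$ is the component of $b$ of weight $j$. Differentiate at $0$ with respect to $\varepsilon$, or to $\varepsilon^2$ if $b^{(1)}=0$. We obtain a conformal field $X$ of $g_0$ whose value $b'=\omega_0(X)(\ho)$ is a nonzero element of $\lieu$.

Suppose that $X$ is tangent to $Z$ near $0$. Then $X(0)\in F\cap Z=\{0\}$, so $b'\in\oo(p,q)$ is the linear part of $X$. It preserves $Z$ and raises weights, so it annihilates $Z$. Its image then consists of vectors of weight $2$ orthogonal to $Z$, and is zero. This is a contradiction.

So $X(0,u)\notin Z$ for arbitrarily small $u$. Translating the coordinates preserves triangularity, and changes the principal part only by a translation in $u$. Hence $g_\hx$ is mobile when centered at such a point. Both alternatives of (2) are open conditions and $x$ was arbitrary, so (2) is proved.

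\section{Analytic targets: proof of Theorems \ref{thm.analytic} and \ref{thm.global}}

We call a connected analytic conformal manifold {\it curved} if $n\ge4$ and it is not conformally flat. Its Weyl tensor then vanishes on no open set. In this section frames are always adapted to integer weights.

\subsection{Adapted frames exist everywhere}
Consider the tractor bundle $\hat N\times_PV$ with its natural connection. A parallel subbundle with value $I'\subset V$ in a frame $\hy$ has value $\gamma(s)^{-1}I'$ along a curve from $\hy$ which develops to $\gamma(s)$, $\gamma(0)=1$. If $\hy$ is adapted, then $\theta_\hy$ has values in $\lieq$, so the standard flag in the frames $\sigma_\hy(\xi)$ is parallel. If $N$ is analytic and simply connected, this parallel flag extends to $N$ \cite[II.10]{KN}.

Parallel isotropic subbundles usually give normal forms only off a singular set \cite{Li}. The following proposition shows that here this set is empty. Its proof is a version of the peeling property \cite{Pe1}: polynomial curvature cannot decay at infinity.

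\begin{proposition}\label{prop.poles}
Let $N$ be curved and simply connected, with a $w$-adapted frame. Then over every point of $N$ there is a $w$-adapted frame in which the parallel flag is standard.
\end{proposition}

\begin{preuve}
Let ${\mathcal I}$ be the smallest member of the flag. Let $\Sigma$ be the closed set where ${\mathcal I}\perp e_0$, and let $\Omega$ be the set where the conclusion holds. By Section \ref{sec.algebra}, the frames in which the flag is standard form a principal $(P\cap Q)$-bundle over $N\setminus\Sigma$. By Lemma \ref{lem.completion}(1), $\Omega$ is open and all these frames are adapted over $\Omega$. For analytic structures (\ref{eq.adapted}) is a condition on the Taylor coefficients at $0$, so it is closed. Thus $\Omega$ is a nonempty union of components of $N\setminus\Sigma$. We assume that $\Sigma\ne\emptyset$ and derive a contradiction.

{\it The shape of $\Sigma$.} In a normal chart, $\Sigma=\{\xi:e^\xi e_0\perp{\mathcal I}(\hy)\}$. So, as in \cite{CGH}, it is locally diffeomorphic to the subset $\Ein^{p,q}\cap{\bf P}(I^\perp)$ of $\Ein^{p,q}$. This subset is the union of ${\bf P}(I)$, of dimension $r\le n-2$, and of a possibly empty submanifold of codimension $r+1$.

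We claim that $\Sigma$ contains a regular curve with the following property. For each frame $\hy$ over this curve, there is a nonempty open set of null vectors $\xi\in\R^n$ such that $\xi\not\perp{\mathcal I}(\hy)$ and $\Phi_\hy(\tau\xi)\in\Omega$ for small $\tau>0$. If $r\ge1$, then $N\setminus\Sigma$ is connected and equals $\Omega$. Since $e^{\tau\xi}e_0=e_0+\tau\xi$, any curve in a stratum will do. If $r=0$, then $\Sigma$ is locally a light cone, that is, a hypersurface with isolated vertices. Removing the vertices does not disconnect $N$, so $\Omega$ contains one side of $\Sigma$ near some smooth point. We take a curve there, and the null vectors pointing to that side.

{\it The Weyl tensor along a geodesic.} Fix such $\hy$ and $\xi$. Choose $b\in\R^n$ with $b\in{\mathcal I}(\hy)+\R e_0$ and $\langle b,\xi\rangle=1$. Then $b$ is null, and $e_0\wedge b\in{\mathcal I}(\hy)\wedge{\mathcal I}(\hy)^\perp$. The elements $\xi\wedge e_\infty$ and $e_0\wedge b$ generate a copy of ${\rm SL}_2(\R)$ in $G$. It acts in the standard way on the basis $(e_0,\xi)$, dually on $(e_\infty,b)$, and trivially on the orthogonal complement. In this group,
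$$e^{\tau\xi}\,\pp(\tau)={\mathsf j}\,e^{s\xi},\qquad\pp(\tau)=\begin{pmatrix}1/\tau&-1\\0&\tau\end{pmatrix},\quad{\mathsf j}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad s=-\frac1\tau.$$
As $\pp(\tau)\in P$, the curve $\hat\gamma(s)=\exp(\hy,\tau\xi)\pp(\tau)$ satisfies $\omega(\hat\gamma')=\xi$. Moreover ${\mathcal I}(\hat\gamma(s))=({\mathsf j}e^{s\xi})^{-1}{\mathcal I}(\hy)$ and $\Ad({\mathsf j}e^{s\xi})\xi=-e_0\wedge b$. Hence $\xi\in{\mathcal I}\wedge{\mathcal I}^\perp$ in the frames $\hat\gamma(s)$.

Fix a large negative $s_0$, and $\pp_0\in P$ such that the flag is standard in $\hat\gamma(s_0)\pp_0$. This frame is adapted, and $(\Ad\pp_0^{-1})\xi\in I\wedge I^\perp\subset\lieu$. By Lemma \ref{lem.completion}(2), $W_{\hat\gamma(s)}$ is polynomial in $s$ near $s_0$, and so on $(-\infty,s_0]$ by analyticity.

The linear part of $\pp(\tau)$ multiplies $\xi$ by $\tau^2$, fixes $b$, and multiplies their orthogonal complement by $\tau$. Let $x_1,\dots,x_4$ be eigenvectors, with exponents $d_i\in\{0,1,2\}$. By (\ref{eq.weyl}),
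$$W_{\hat\gamma(s)}(x_1,\dots,x_4)=\tau^d\,W_{\exp(\hy,\tau\xi)}(x_1,\dots,x_4),\qquad d=d_1+\dots+d_4-2.$$
By skew-symmetry, a nonzero component has $d_1+d_2\ge1$ and $d_3+d_4\ge1$. So $d\ge0$, and $d>0$ if $x_1=\xi$. The left side is thus a polynomial in $s$ which is bounded as $s\to-\infty$. It is therefore constant, and it is zero if $d>0$. In particular $W_\hy(\xi,\cdot,\cdot,\cdot)=0$.

{\it Conclusion.} The admissible $\xi$ span $\R^n$, so $W_\hy=0$. Then all the constants above are zero, and $W$ vanishes along the geodesics $\Phi_\hy(\tau\xi)$. By analyticity it vanishes on the local light cone of $\pi(\hy)$. Now let $\pi(\hy)$ move along our curve. Near a null direction not orthogonal to the curve, these cones sweep out an open set. This contradicts the assumption that $N$ is curved.
\end{preuve}

\subsection{A canonical fibration}
Let $N$ be as in Proposition \ref{prop.poles}. Let $\rho$ be the smallest rank of integer weights having an adapted frame. We call a frame {\it minimal} if it is adapted to weights of rank $\rho$. Minimal frames exist over every point. So $\rho$ is the same for all open subsets of $N$, and also for the completion of any adapted frame, since this completion is again curved and simply connected. From now on, $F$, $Z$, $I$ and $N_0^+$ refer to the rank $\rho$.

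\begin{proposition}\label{prop.unique}
If $\hy$ and $\hy\pp$ are minimal, then $\pp I=I$.
\end{proposition}

\begin{preuve}
Let $w,w'$ be the two systems of weights, and put $I'=\pp I$. Apply Proposition \ref{prop.poles} to the frame $\ho\pp$ in the completion of $\hy$. It shows that $e^ve_0\not\perp I'$ for all $v\in F$. Now the vectors $e^ve_0$ are exactly the null vectors of $V$ which are orthogonal to $F^\perp$ and have product $1$ with $e_\infty$. So, if $S$ is the orthogonal of $F^\perp+I'$ in $V$, all null vectors of $S$ are orthogonal to $e_\infty$.

In particular $e_\infty$ is orthogonal to $I'\cap S$, which is the common kernel in $I'$ of the products with the elements of $F^\perp$. So some $e\in e_\infty+F^\perp$ is orthogonal to $I'$. This $e$ is a null vector of $S$, orthogonal to all null vectors of $S$. It is then orthogonal to $S$: if $s\in S$ and $\langle s,e\rangle\ne0$, the line $s+\R e$ would contain a null vector. Hence $e\in F^\perp+I'$, so $I'$ meets $e_\infty+F^\perp$.

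Multiplying both frames by elements of $N_0^+$, we can thus assume that $\pp$ preserves the ray of $e_\infty$, that is, $\pp\in G_0$. The parabolic subgroups of $G_0$ defined by $w$ and $w'$ both contain the stabilizer of the flag ${\rm Span}(e_1,\dots,e_j)$, $j\le p$. By the Bruhat decomposition, we can further assume that $\pp$ is a permutation matrix. All these modifications preserve $I$, and they preserve adaptedness by Lemma \ref{lem.completion}(1).

Now $\hy$ satisfies (\ref{eq.adapted}) for $w$ and for the permutation $w''$ of $w'$ given by $\pp$. So it satisfies (\ref{eq.adapted}) for $w+w''$; this is the convexity argument of \cite{Ke}. After reordering, $w+w''$ is a system of weights, and by minimality it has at least $\rho$ zeros. Hence $w$ and $w''$ vanish at the same indices. So $\pp$ preserves $F$, and therefore $I$.
\end{preuve}

\begin{corollary}\label{cor.polynomial}
Let $E$ be the completion of a minimal frame. Every conformal germ $\psi$ of $E$ at a point $\xi$ extends to a conformal diffeomorphism between neighborhoods of the fibers of $\xi$ and $\psi(\xi)$, mapping the first fiber onto the second. If $\psi(\ho)=(\xi_0,\pp)$, then $\psi(v)=m(\xi_0,(\Ad\pp)v)$ on $F$, and this is a polynomial map of degree at most $c$.
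\end{corollary}

\begin{preuve}
Let $\hy=(\xi_0,\pp)$ be any minimal frame of $E$. Since $(\xi_0,1)$ is minimal, $\pp$ preserves $I$. So $\pp=\nn l$, with $\nn\in N_0^+$ and $lF=F$. By Lemma \ref{lem.completion}(2), $\Phi_\hy$ is defined near $F$, and $\Phi_\hy(l^{-1}v)=m(\xi_0,(\Ad\nn)v)$. The $i$-th component of this map has weighted degree at most $w_i$, and the differential at $0$ is injective. The map is therefore block triangular with constant invertible diagonal blocks, so it is a bijection from $F$ onto the fiber of $\xi_0$.

By analyticity, $\theta_\hy$ agrees near $F$ with its polynomial extension. So $\theta^-_\hy$ is invertible there, and $\Phi_\hy$ is a diffeomorphism near $F$. Conformal germs send minimal frames to minimal frames. For $\hy$ minimal over $\xi$, the required extension is $\Phi_{\psi(\hy)}\circ\Phi_\hy^{-1}$.
\end{preuve}

\subsection{From sequences to analytic arcs}
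Let $N$ be analytic, let $(f_k)$ be a degenerating sequence in $\Conf(M,N)$ with limit $f$, and let $x\in M$. We give $M$ the analytic conformal structure pulled back by $f_1$.

\begin{lemma}\label{lem.arc}
On a connected neighborhood $U$ of $x$ there is an analytic family $\varphi_t:U\to N$, $|t|<\varepsilon$, such that $\varphi_0=f$ and $\varphi_t$ is a conformal immersion for $t>0$.
\end{lemma}

\begin{preuve}
Consider the triples $(\hx',\hz',D)$ near $(\hx,\hz,\delta_0)$, with $\hx'$ over $x$ and $D\in A$, such that $g_{\hx'}=g_{\hz'D}$ near $0$. They are defined by the equations
$$\mu_1\mu_n\,\partial^\alpha(g_{\hx'})_{ij}(0)=\mu^\alpha\mu_i\mu_j\,\partial^\alpha(g_{\hz'})_{ij}(0),$$
which are all analytic on one neighborhood of $(\hx,\hz,\delta_0)$. The ring of functions analytic near a compact cube is Noetherian \cite{Fri}, so finitely many equations suffice. Our set is therefore semianalytic. It contains $(\hx_k,\hz_k,D_k)$, so $(\hx,\hz,\delta_0)$ lies in its closure. By the curve selection lemma \cite{Lo}, there is an analytic arc $(\hx_t,\hz_t,D_t)$ starting at this point and lying in the set for $t>0$. Put $\varphi_t=\Phi_{\hz_t}\circ D_t\circ\Phi_{\hx_t}^{-1}$.
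\end{preuve}

\subsection{Proof of Theorem \ref{thm.analytic}}\label{sec.main}
If $M$ is conformally flat there is nothing to prove. This includes the case $n=3$, by Theorem \ref{thm.ricci}(1). We may thus assume that $N$ is curved.

The singular values of an analytic family of matrices, invertible for $t>0$, are comparable to integer powers of $t$. Apply Lemma \ref{lem.holonomy} to $(\varphi_{1/k})$. The $\mu_i(k)$ are comparable to the singular values of the differential of $\varphi_{1/k}$ at $x$. So $(D_k)$ has type $w$ for integer weights, and $x$ has an adapted frame whose rank is that of $\varphi_0$.

Transport this frame by $\varphi_t$ into a simply connected neighborhood of $z=f(x)$. Proposition \ref{prop.poles} then gives a minimal frame over $z$. Let $w$ now denote its weights and $E$ its completion. We view $\varphi_t$ as a map $U\to E$, with $\varphi_0(x)=0$.

\subsubsection{Reduction to one fiber}
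The maps $\delta_t\circ\varphi_t:U\to(E,g_t)$ are conformal for $t>0$, and analytic in $t$. The argument just given, now with a moving target, shows that $x$ has an adapted frame whose rank is that of $\delta_0\circ\varphi_0$. By minimality of $\rho$, the map $\delta_0\circ\varphi_0:U\to B$ is a submersion at $x$.

Let $\liek$ be the finite-dimensional Lie algebra of conformal vector fields of $E$. Local conformal fields extend to $E$, since $E$ is analytic and simply connected \cite{Am}. Hence $\partial_t\varphi_t=Y_t\circ\varphi_t$ for $t>0$, with $Y_t\in\liek$. By Corollary \ref{cor.polynomial}, $\liek$ projects onto an algebra $\bar\liek$ of analytic vector fields on $B$, and
$$\partial_t(\delta_0\circ\varphi_t)=\bar Y_t\circ\delta_0\circ\varphi_t.$$
As $\delta_0\circ\varphi_0$ is a submersion, the curve $\bar Y_t\in\bar\liek$ extends smoothly to $t=0$. Lift it to $\liek$ by a linear section, and integrate the lift to local conformal maps $\lambda_t$, with $\lambda_0={\rm id}$. After replacing $\varphi_t$ by $\lambda_t^{-1}\circ\varphi_t$, we have $\varphi_t(x)\in F$ for all small $t\ge0$.

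\subsubsection{An algebraic group}
Let $K$ be the group of germs along $F$ of conformal diffeomorphisms preserving $F$. Let ${\mathcal P}$ be the space of functions on $F$ spanned by the constants and by the components of the maps $\psi|_F$, $\psi\in K$. It is finite-dimensional by Corollary \ref{cor.polynomial}. Elements of $K$ permute the fibers locally, so $K$ acts by pullback on ${\mathcal V}={\mathcal P}\oplus T_0^*B$. Let $\bar K\subset{\rm GL}({\mathcal V})$ be the image.

We claim that $\bar K$ is semialgebraic; compare the algebraicity of isotropy groups in \cite{Gr}. Let $J(\hy)$ be the collection of all iterated derivatives of $\kappa$ along $\omega$-constant fields. By Cartan's theorem on analytic coframes, two frames are related by a conformal germ if and only if they have the same $J$. So $\psi\mapsto\psi(\ho)$ identifies $K$ with
$$\{\hy\in F\times P:J(\hy)=J(\ho)\}.$$
The form $\theta$ and the inverse of $\theta^-$ are polynomial in $v$, so the components of $J$ are polynomial on $F\times P$. The set above is thus semialgebraic. It maps polynomially onto $\bar K$, by Corollary \ref{cor.polynomial} and Lemma \ref{lem.completion}(2). This proves the claim. It follows that $\bar K$ has the dimension of its real Zariski closure $H$, and contains the identity component of $H$.

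\subsubsection{A contracting element}
Fix a small $s>0$ and put $y_0=\varphi_s(x)$. The germs $\psi_t=\varphi_t\circ\varphi_s^{-1}$ at $y_0$ define elements of $K$. As $t\to0$, they converge smoothly near $y_0$ to a map with singular differential. Their restrictions to $F$ have bounded degree, so the operators $\psi_t^*$ converge in ${\rm End}({\mathcal V})$. The limit is singular. Otherwise the inverses would converge too, and the limiting differential would be invertible on $F$ and on $\R^n/F$.

Write $H=L\ltimes R$, with $L$ reductive and $R$ unipotent. Choose an $H$-invariant filtration of ${\mathcal V}$ such that $R$ acts trivially on the graded space. This graded space is isomorphic to ${\mathcal V}$ as an $L$-module. So the $L$-components of the $\psi_t^*$ converge, to an operator of rank at most that of $\lim\psi_t^*$. By the Cartan decomposition of $L$, some sequence $(a_k)$ in the identity component of a maximal $\R$-split torus of $L$ converges to an operator of this same rank.

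Each character of the torus in ${\mathcal V}$ tends either to $0$ or to a positive number along $(a_k)$, and the first case occurs. Up to a bounded error, $\log a_k$ lies in the rational subspace where the characters of the second kind are trivial. So this subspace contains a rational point at which the characters of the first kind have negative logarithm. The corresponding one-parameter subgroup contains a diagonalizable element $a\ne1$ whose eigenvalues have the form $2^{-j}$, $j\in\N$. The multiplicity of its eigenvalue $1$ is at most the rank of $\lim\psi_t^*$. Since $a$ lies in the identity component of $H$, we have $a=\psi^*$ for some $\psi\in K$.

\subsubsection{Conclusion}
The powers of $a$ converge. So $\psi^j|_F$ converges to a polynomial map $\Pi$, with $\psi\circ\Pi=\Pi=\Pi\circ\Pi$. The point $y=\Pi(y_0)$ is fixed by $\psi$. The eigenvalues of $d_y\psi$ are among those of $a$, because $T_y^*F$ is a quotient of ${\mathcal P}$. They are not all equal to $1$. Otherwise the idempotent $\Pi$ would be a local diffeomorphism at $y$, hence the identity; then $\psi|_F={\rm id}$ and $a=1$.

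Let $\hy$ be a frame over $y$, and write $\psi(\hy)=\hy\pp$. The stabilizer of $J(\hy)$ is Zariski closed in $P$ and contains $\pp$. So it contains the hyperbolic part of $\pp$, which is conjugate in $P$ to an element of $A$. The entries of this element are the eigenvalues of $d_y\psi$. After changing $\hy$, we thus have $J(\hy\delta'_{1/2})=J(\hy)$, where $\delta'_t$ is defined by a system of integer weights $w',c'$. By (\ref{eq.rescale}),
$$g_\hy=2^{c'}(\delta'_{1/2})^*g_\hy.$$
Only monomials of weighted degree $c'-w'_i-w'_j$ can then occur in the Taylor series of $(g_\hy)_{ij}$. So $g_\hy$ is the germ of an analytic quasi-homogeneous model. For large $j$, the conformal germ $\psi^j\circ\varphi_s$ sends $x$ into the chart $\Phi_\hy$. This proves Theorem \ref{thm.analytic}.

\subsection{Proof of Theorem \ref{thm.global}}
A model of rank $0$ is polynomial. If $\Psi$ is a conformal immersion of $M$ into it, then $\delta_t\circ\Psi$ tends to a constant. Conversely, let $f_k\in\Conf(M,N)$ tend to the constant $z$, with $N$ analytic. As above, $N$ is either curved or conformally flat.

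Suppose that $N$ is curved. In Section \ref{sec.main} we then have $\rho=0$ and $E=F=\R^n$, and $\lim\psi_t^*$ has rank one. So $a$ fixes only the constant functions, $\Pi$ is constant, and all the weights $w'_i$ are positive. The last frame $\hy$ is therefore minimal. By the proof of Corollary \ref{cor.polynomial}, $\Phi_\hy$ identifies $E$ globally with a model of rank $0$. By the same corollary, every conformal germ of $E$ extends to an automorphism. If $N$ is conformally flat, we put $E=\Ein^{p,q}$, which has this extension property by Liouville's theorem.

In both cases we identify a neighborhood of $z$ with an open subset of $E$. Exhaust $M$ by connected, relatively compact open sets $M_j$. For large $k_j$, the map $f_{k_j}$ immerses $M_j$ in $E$. After composition with automorphisms, each of these immersions extends the previous one. They define a conformal immersion $\Psi:M\to E$, which is injective if the $f_k$ are. This finishes the curved case.

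In the flat case, we must show that $\Psi(M)$ avoids a light cone. For large $k$ we have $f_k=\gamma_k\circ\Psi$ on $M_j$, with $\gamma_k\in G$. By Lemma \ref{lem.holonomy} we may write $\gamma_k=a_kD_kb_k^{-1}$, where $a_k\to a$ and $b_k\to b$ in $G$, and $z=a[e_0]$. The cone ${\mathcal L}=\Ein^{p,q}\cap{\bf P}(e_\infty^\perp)$ is invariant under $D_k$. If $b^{-1}\Psi(y)\in{\mathcal L}$, there are points $y_k\to y$ with $b_k^{-1}\Psi(y_k)\in{\mathcal L}$. Then $f_k(y_k)\in a_k{\mathcal L}$ cannot tend to $z$, a contradiction. So $b^{-1}\circ\Psi$ takes its values in $\Ein^{p,q}\setminus{\mathcal L}=\R^{p,q}$.

\section{Appendix: the target must be analytic in Theorem \ref{thm.analytic}}\label{sec.example}

Consider the analytic metric of signature $(2,2)$
$$g=2\,d\xi_1d\xi_4+2\,d\xi_2d\xi_3+H(\xi_3,\xi_4)\,d\xi_4^2,\qquad\partial_3^2H=\exp(e^{\xi_3}+e^{\xi_4}).$$
It is triangular of rank $0$ for the weights $w_1=w_2=(1,0)$ and $w_3=w_4=(0,1)$ in $\Z^2$, ordered lexicographically. By Theorem \ref{thm.fixed}, a neighborhood of $0$ degenerates to a constant in a fixed smooth target. We show that no open subset is conformal to an open subset of a model.

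The metric is Ricci-flat, the forms $d\xi_3$ and $d\xi_4$ are parallel, and $W$ is a nonzero constant multiple of $\partial_3^2H\,(d\xi_3\wedge d\xi_4)^{\otimes2}$. Let $X$ be a vector field on a small cube with $L_Xg=2\lambda g$. From $L_XW=2\lambda W$ we see that $X^3$ and $X^4$ depend only on $(\xi_3,\xi_4)$, and that
$$X^3e^{\xi_3}+X^4e^{\xi_4}+2(\partial_3X^3+\partial_4X^4)=2\lambda.$$
Ricci-flatness gives $\nabla d\lambda=0$, so $\lambda$ is affine. Taking the Lie derivative of $\nabla d\xi_i=0$ gives $\nabla dX^i=d\lambda\otimes d\xi_i+d\xi_i\otimes d\lambda$ for $i=3,4$. So $X^3$ and $X^4$ are polynomials, and the displayed equation forces $X^3=X^4=\lambda=0$. Thus $X$ is a Killing field tangent to a parallel totally isotropic plane, and $(\nabla X)^2=0$.

For any conformal field, $\tr(\omega(X)^2)$ is a function on the base, constant along the orbits of $X$. For a Killing field of a Ricci-flat metric it equals $\tr((\nabla X)^2)$, because $\omega$ has values in $\lien^-\oplus\oo(p,q)$ on the orthonormal frame bundle. So it vanishes for every local conformal field of $g$. In a model, let $X$ generate the dilations $\delta_t$. Over $Z$, the eigenvalues of $\omega(X)$ are real and include $\pm c/2$. Every orbit accumulates on $Z$, so $\tr(\omega(X)^2)$ is positive everywhere. This proves our assertion.

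\end{document}
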